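\documentclass[12pt,reqno]{amsart}
\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\CC{\mathcal C}
\def\UU{\mathcal U}
\def\VV{\mathcal V}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Product-One Spanning Trees in Highly Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $G$ is a finite group of order $n$, not necessarily abelian, and that the edges of an $n$-connected graph on $m+1$ vertices are labelled by elements of $G$. If $n$ divides $m$, then the graph has a spanning tree whose labels, taken in a suitable order, have product $1$. In particular, the zero-trees theorem of F\"uredi and Kleitman holds for every finite group. For cyclic groups the connectivity $n$ is best possible.
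\end{abstract}

\maketitle

\section{Introduction}

Suppose that $a_1,\ldots,a_{2n-1}$ are elements of an abelian group of order $n$. By the classical theorem of Erd\H os, Ginzburg and Ziv \cite{EGZ}, some $n$ of them have sum zero. In \cite{O}, Olson showed that commutativity is not needed: in any group of order $n$, there are distinct indices $i_1,\ldots,i_n$ with
$$
a_{i_1}a_{i_2}\cdots a_{i_n}=1.
$$
A geometric proof of Olson's theorem can be found in \cite{F}.

In \cite{BD}, Bialostocki and Dierker proposed an analogue for spanning trees. They conjectured that whenever the edges of the complete graph $K_{n+1}$ are labelled by elements of $\Z_n=\Z/n\Z$, the labels on some spanning tree have sum zero, and they proved this for prime $n$. F\"uredi and Kleitman \cite{FK} established the conjecture, with any abelian group of order $n$ in place of $\Z_n$. Their result is known as the zero-trees theorem (see \cite{C} for a survey of related problems). Schrijver and Seymour \cite{SS2} found a simpler proof by extending the statement to complete uniform hypergraphs, which permits a reduction to groups of prime order. Such a reduction cannot reach beyond solvable groups.

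On the other hand, the graph need not be complete. In \cite{SS1}, Schrijver and Seymour proved that if $p$ is a prime and $w$ is a $\Z_p$-labelling of the edges of a connected graph on $m+1$ vertices, then the spanning trees have at least
\begin{equation}\label{ss}
\min\Big\{p,\ \sum_{g\in\Z_p}\rk(w^{-1}(g))-m+1\Big\}
\end{equation}
distinct sums, where $\rk$ is the rank function of the cycle matroid. It follows that a $p$-connected graph has a zero-sum spanning tree as soon as $p\mid m$. In fact they proved (\ref{ss}) for all matroids, and conjectured a version of Kneser type for all abelian groups (cf.\ \cite[Conjecture 3]{LOX}). DeVos, Goddyn and Mohar \cite{DGM} confirmed that conjecture for cyclic groups of prime power order and for abelian groups whose order is a product of two primes.

In this paper, we shall show that the zero-trees theorem requires neither an abelian group nor a complete graph. All graphs are finite and simple. A graph is $k$-connected if it has more than $k$ vertices and remains connected after deleting any fewer than $k$ vertices. Let $G$ be a group, let $\Gamma$ be a connected graph on $m+1$ vertices, and let $w:E(\Gamma)\to G$ be a labelling. Define $\Pi(\Gamma)$ to be the set of all products
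$$
w(e_1)w(e_2)\cdots w(e_m),
$$
where $e_1,\ldots,e_m$ are the edges of a spanning tree of $\Gamma$, listed in any order.

\begin{Thm}\label{t1}
Suppose that $G$ is a finite group and $\Gamma$ is a $|G|$-connected graph on $m+1$ vertices. If the exponent of $G$ divides $m$, then $1\in\Pi(\Gamma)$ for every labelling $w:E(\Gamma)\to G$.
\end{Thm}

Since $K_{n+1}$ is $n$-connected, we obtain the counterpart of Olson's theorem for spanning trees.

\begin{Cor}\label{c1}
If the edges of $K_{n+1}$ are labelled by elements of a group of order $n$, then the labels on some spanning tree have product $1$ in a suitable order.
\end{Cor}

Theorem \ref{t1} follows at once by taking $k=|G|$ in the next result, where the group may even be infinite.

\begin{Thm}\label{t2}
Suppose that $G$ is a group, $k\geq1$, and $\Gamma$ is a $k$-connected graph on $m+1$ vertices. Let $w:E(\Gamma)\to G$ be a labelling. Then either $w(e)^m\in\Pi(\Gamma)$ for some edge $e$, or
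$$
|\Pi(\Gamma)|\geq k.
$$
\end{Thm}

For abelian $G$, Theorem \ref{t2} can be deduced from the conjecture of Schrijver and Seymour, so it is not new for the groups treated in \cite{SS1,DGM}. That conjecture makes no assertion about non-abelian groups, and to our knowledge even Corollary \ref{c1} was open for non-solvable groups.

Both theorems are sharp. For $m>k$, let $\Gamma$ consist of $K_m$ and one further vertex $v$ of degree $k$. This graph is $k$-connected. Label the edges at $v$ by $a$ and all other edges by $1$. Then
$$
\Pi(\Gamma)=\{a,a^2,\ldots,a^k\}.
$$
If $a$ has infinite order, this set has exactly $k$ elements and contains neither $1$ nor $a^m$. If $a$ generates a cyclic group of order $n=k+1$, it does not contain $1$. So for $G=\Z_n$ with $n\geq2$, connectivity $n-1$ is not enough in Theorem \ref{t1}.

Our method also extends the hypergraph theorem of \cite{SS2} to all groups. A spanning tree of an $(s+1)$-uniform hypergraph on $ms+1$ vertices is a set of $m$ edges which form a connected hypergraph on the whole vertex set. The set $\Pi(\Gamma)$ is defined as before.

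\begin{Thm}\label{t3}
Suppose that $G$ is a group, $m,s\geq1$, and $\Gamma$ is the complete $(s+1)$-uniform hypergraph on $ms+1$ vertices. Let $w:E(\Gamma)\to G$ be a labelling. Then either $w(e)^m\in\Pi(\Gamma)$ for some edge $e$, or $|\Pi(\Gamma)|\geq m$. In particular, $1\in\Pi(\Gamma)$ if $|G|\leq m$ and the exponent of $G$ divides $m$.
\end{Thm}

The proofs are self-contained and use no structure theory of finite groups. Two of the ingredients are familiar. Enlarging a product set one factor at a time, and passing to a stabilizer when the growth stops, is a standard device for results like Olson's theorem \cite{O}. Obtaining choices from an $s$-set which lies in two edges with different labels is an idea of Schrijver and Seymour \cite{SS2}. We combine them by means of a certificate for $w(e)^m\in\Pi(\Gamma)$, called an absorber. When a vertex is added to the graph, an absorber either extends to the larger graph or produces many distinct products.

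\section{Proof of Theorem \ref{t2}: Absorbers}

In this section, we shall define absorbers and study how they extend. It costs little to treat Theorems \ref{t2} and \ref{t3} together, so fix a group $G$ and an integer $s\geq1$. For $k\geq1$, let $\CC_k$ denote

\smallskip\noindent
--- the class of $k$-connected graphs, if $s=1$;

\noindent
--- the class of complete $(s+1)$-uniform hypergraphs on $ms+1$ vertices with $m\geq k$, if $s\geq2$.

\smallskip\noindent
Every $\Gamma\in\CC_k$ is understood to carry a labelling $w:E(\Gamma)\to G$, and we always write $ms+1$ for its number of vertices. A \emph{label of $\Gamma$} is an element $w(e)$ with $e\in E(\Gamma)$. Theorems \ref{t2} and \ref{t3} are both contained in the assertion
\begin{equation}\label{goal}
\Gamma\in\CC_k\ \Longrightarrow\ |\Pi(\Gamma)|\geq k,\ \text{ or }\ g^m\in\Pi(\Gamma)\text{ for some label }g\text{ of }\Gamma.
\end{equation}
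A reader interested only in graphs may take $s=1$, so that every $s$-set below is a single vertex.

The following two properties of $\Gamma\in\CC_k$ are immediate.

\medskip\noindent(a) If $k\geq2$, then $\Gamma\in\CC_{k-1}$, and $\Gamma-J\in\CC_{k-1}$ for every $s$-set $J$ of vertices.

\smallskip\noindent(b) Every $s$-set of vertices lies in an edge. Any two edges are joined by a sequence of edges in which consecutive terms have $s$ common vertices.

\medskip
An \emph{ordering} $(v_0;J_1,\ldots,J_m)$ of $\Gamma$ is an ordered partition of its vertex set into a single vertex $v_0$ and $s$-sets $J_1,\ldots,J_m$. We call $J_1,\ldots,J_m$ the \emph{blocks}. Put
$$
B(J_i)=\big\{w(J_i\cup\{v\}):\ v\in\{v_0\}\cup J_1\cup\cdots\cup J_{i-1},\ J_i\cup\{v\}\in E(\Gamma)\big\}.
$$
The ordering is \emph{connected} if all the sets $B(J_i)$ are non-empty. Clearly every $\Gamma\in\CC_1$ has a connected ordering.

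For a set $\UU$ of blocks, let $P(\UU)$ be the set of all products, in all orders, which have exactly one factor from $B(J)$ for each $J\in\UU$. In particular, $P(\emptyset)=\{1\}$. We have
\begin{equation}\label{prod}
P(\UU)P(\VV)\subseteq P(\UU\cup\VV)\qquad\text{if }\UU\cap\VV=\emptyset.
\end{equation}
Joining each block to an earlier vertex gives a spanning tree, so
\begin{equation}\label{tree}
P(\{J_1,\ldots,J_m\})\subseteq\Pi(\Gamma).
\end{equation}

Fix a connected ordering. An \emph{absorber} is a quadruple $(\UU,Y,C,g)$, where $\UU$ is a set of blocks, $Y,C\subseteq G$, and $g$ is a label of $\Gamma$, such that

\medskip\noindent(A1) $Y\subseteq P(\UU)$ and $|Y|>|\UU|$;

\smallskip\noindent(A2) $g^{|\UU|+l}\in Yc_1c_2\cdots c_l$ for all $l\geq0$ and all $c_1,\ldots,c_l\in C$;

\smallskip\noindent(A3) $B(J)\cap C\neq\emptyset$ for every block $J\notin\UU$.

\medskip\noindent
We say that $\Gamma$ is \emph{absorbing} if one of its connected orderings has an absorber. In that case, choose an element of $B(J)\cap C$ for each of the $m-|\UU|$ blocks $J\notin\UU$, and apply (A2) to these elements. By (\ref{prod}) and (\ref{tree}), we get $g^m\in\Pi(\Gamma)$. Hence (\ref{goal}) holds whenever $\Gamma$ is absorbing.

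We need a slightly weaker notion too. Let $F$ be a block of a connected ordering. A \emph{partial absorber with free block $F$} is a quadruple $(\UU,Y,C,g)$ as above, with $F\notin\UU$, which satisfies (A1) and (A2), and satisfies (A3) for the blocks $J\neq F$. It can be enlarged in the following way.

\medskip\noindent(E) Suppose that $J\notin\UU\cup\{F\}$ is a block, and that the set
$$
Y'=YB(J)\cup B(J)Y
$$
is larger than $Y$. Then $(\UU\cup\{J\},Y',C,g)$ is a partial absorber with free block $F$.

\medskip\noindent
Indeed, (A1) and (A3) are clear. Take $c\in B(J)\cap C$. Then $Y'c_1\cdots c_l$ contains $Ycc_1\cdots c_l$, which contains $g^{|\UU|+1+l}$. So (A2) holds as well.

Multiplying on both sides is what deals with non-commutativity. If $Y,L\subseteq G$ are finite and non-empty, then each of the sets $Yb$ and $bY$ with $b\in L$ has $|Y|$ elements. Therefore
\begin{equation}\label{stall}
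|YL\cup LY|\leq|Y|\ \Longrightarrow\ Yb=bY=Yb'=b'Y\ \text{ for all }b,b'\in L.
\end{equation}

\begin{Lem}\label{sat}
Suppose that $\Gamma\in\CC_1$ is not absorbing, and that a connected ordering of $\Gamma$ has a partial absorber $(\UU_0,Y_0,C,g)$ with free block $F$. Then the same ordering has a partial absorber $(\UU,Y,D,g)$ with free block $F$ such that $\UU\supseteq\UU_0$ and

\smallskip\noindent{\rm(i)} $B(J)\subseteq D$ for every block $J\notin\UU\cup\{F\}$;

\noindent{\rm(ii)} $B(F)\cap D=\emptyset$;

\noindent{\rm(iii)} $|YL\cup LY|>|Y|$ for every finite $L\subseteq G$ which meets both $D$ and $G\setminus D$.
\end{Lem}

\begin{proof}
Apply (E) as long as possible, and let $(\UU,Y,C,g)$ be the result. Define
$$
D=\{d\in G:\ Yd=dY=Yc=cY\text{ for some }c\in C\}.
$$
Let $J\notin\UU\cup\{F\}$ be a block. Since (E) does not apply to $J$ and $B(J)$ meets $C$, it follows from (\ref{stall}) that $B(J)\subseteq D$. This is (i). Again by (\ref{stall}), a finite set $L$ which meets $D$ and satisfies $|YL\cup LY|\leq|Y|$ is contained in $D$. This is (iii).

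Next we check that (A2) holds with $D$ in place of $C$. Given $d_1,\ldots,d_l\in D$, choose $c_i\in C$ with $Yd_i=Yc_i=c_iY$. By induction on $l$,
\begin{align*}
Yd_1\cdots d_l&=Yc_1\cdots c_{l-1}d_l=c_1\cdots c_{l-1}Yd_l\\
&=c_1\cdots c_{l-1}Yc_l=Yc_1\cdots c_l,
\end{align*}
and the last set contains $g^{|\UU|+l}$. Together with (i), this shows that $(\UU,Y,D,g)$ is a partial absorber with free block $F$. If $B(F)$ met $D$, it would be an absorber. Hence (ii) holds.
\end{proof}

The next lemma is the main step of the proof.

\begin{Lem}\label{ext}
Suppose that $k\geq2$, $\Gamma\in\CC_k$, and $F$ is an $s$-set of vertices. If $\Gamma-F$ is absorbing and $\Gamma$ is not, then there exist a connected ordering of $\Gamma$ and a set $\UU$ of its blocks such that
$$
|P(\UU)|>|\UU|\geq k-1.
$$
\end{Lem}

Here we prove it for graphs. The case $s\geq2$ is needed only for Theorem \ref{t3}, and is postponed to Section 4.

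\begin{proof}[Proof for $s=1$]
We identify each block with its only vertex, and write $F=\{v\}$. Call a partial absorber $(\UU,Y,C,g)$ with free block $v$ \emph{tidy} if every neighbour of $v$ which comes after $v$ in the ordering belongs to $\UU$. Take a connected ordering of $\Gamma-v$ with an absorber, and append $v$ at the end. This gives a connected ordering of $\Gamma$ with a tidy partial absorber.

Among all connected orderings of $\Gamma$ which have a tidy partial absorber, choose one in which $v$ comes as early as possible. Enlarging $\UU$ preserves tidiness. So we may assume that our partial absorber $(\UU,Y,D,g)$ satisfies (i)--(iii) of Lemma \ref{sat}.

We claim that exactly one neighbour of $v$ comes before $v$. There is at least one, since the ordering is connected. Assume on the contrary that there are two or more. Let $u$ be the vertex immediately before $v$. Then $u\neq v_0$. Interchange $u$ and $v$. The vertex $v$ still has an earlier neighbour, the set $B(u)$ can only grow, and the sets $B(x)$ with $x\neq u,v$ do not change. Thus the new ordering is connected, and $(\UU,Y,D,g)$ is a partial absorber for it, with free block $v$. There are two cases.

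\medskip(1) Suppose that $u\in\UU$, or that $u$ is not adjacent to $v$. Then this partial absorber is still tidy.

\medskip(2) Suppose that $u\notin\UU$ and $u$ is adjacent to $v$. In the old ordering, $B(u)\subseteq D$ by (i), and $w(uv)\notin D$ by (ii). So in the new ordering $B(u)$ meets both $D$ and $G\setminus D$. By (iii) and (E), we may add $u$ to $\UU$, and the resulting partial absorber is tidy.

\medskip
In both cases $v$ has moved to an earlier position, contrary to our choice. This proves the claim. Since $\Gamma$ is $k$-connected, $v$ has at least $k$ neighbours. All but one of them come after $v$, and hence belong to $\UU$. So $|\UU|\geq k-1$, while $|P(\UU)|\geq|Y|>|\UU|$ by (A1).
\end{proof}

\section{Proof of Theorem \ref{t2}: Induction on the connectivity}

In this section, we shall deduce (\ref{goal}) from Lemma \ref{ext}. The argument is valid for every $s$. It has to be run together with the following result on labellings with values in a single coset.

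\begin{Thm}\label{coset}
Suppose that $H$ is a subgroup of $G$ of finite order $n$, and $\Gamma\in\CC_n$. Let $g$ be a label of $\Gamma$. If $gHg^{-1}=H$ and all labels of $\Gamma$ lie in $Hg$, then $\Gamma$ is absorbing.
\end{Thm}

For a finite set $S\subseteq G$ and a non-empty set $L\subseteq G$, define
$$
S:L=\{y\in G:\ Ly\cup yL\subseteq S\}=\bigcap_{b\in L}(b^{-1}S\cap Sb^{-1}).
$$
Clearly $|S:L|\leq|S|$. For an $s$-set $F$ of vertices of $\Gamma$, let $L(F)$ be the set of labels of the edges containing $F$. It is non-empty by (b).

\begin{Lem}\label{shrink}
Suppose that $\Gamma\in\CC_1$, and that $S\subseteq G$ is a finite non-empty set with $|S:L(F)|=|S|$ for every $s$-set $F$ of vertices. Let $g$ be a label of $\Gamma$. Then there is a subgroup $H$ of $G$ such that $|H|\leq|S|$, $gHg^{-1}=H$, and all labels of $\Gamma$ lie in $Hg$.
\end{Lem}

\begin{proof}
The assumption means that $b^{-1}S=Sb^{-1}=S:L(F)$ for every $F$ and every $b\in L(F)$. So two edges with $s$ common vertices give the same set $b^{-1}S$. In view of (b),
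$$
b^{-1}S=g^{-1}S=Sg^{-1}
$$
for every label $b$ of $\Gamma$. Let $H=\{h\in G:\ hS=S\}$. Then $|H|\leq|S|$, and $bg^{-1}\in H$ for every label $b$. Finally, $gSg^{-1}=S$ implies that $gHg^{-1}=H$.
\end{proof}

Given a finite set $S\subseteq G$ and a connected ordering $(v_0;J_1,\ldots,J_m)$, let $\VV_i$ be the set of the last $i$ blocks, and put
\begin{equation}\label{Si}
S_0=S,\qquad S_i=S_{i-1}:B(J_{m-i+1})\quad(1\leq i\leq m).
\end{equation}

\begin{Lem}\label{desc}
Let $k\geq1$, and assume that Theorem \ref{coset} holds for all $n<k$. Suppose that $\Gamma\in\CC_k$ is not absorbing, and that $S\subseteq G$ has fewer than $k$ elements. Then there exist a connected ordering of $\Gamma$, an integer $0\leq t\leq k-1$, and a set $\UU$ of blocks disjoint from $\VV_t$, such that
\begin{equation}\label{small}
|S_i|<k-i\qquad\text{for }0\leq i\leq t
\end{equation}
and
\begin{equation}\label{large}
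|P(\UU)|>|\UU|\geq k-t-1.
\end{equation}
\end{Lem}

\begin{proof}
We use induction on $k$. For $k=1$, take any connected ordering, $t=0$ and $\UU=\emptyset$.

Let $k\geq2$. We first show that some $s$-set $F$ of vertices satisfies
\begin{equation}\label{drop}
|S:L(F)|<k-1.
\end{equation}
This is trivial if $S$ is empty. If $S$ is non-empty and there is no such $F$, then $|S:L(F)|=|S|$ for all $F$. So Lemma \ref{shrink} provides a subgroup $H$ of order less than $k$. By (a), $\Gamma\in\CC_{|H|}$. Hence $\Gamma$ is absorbing by Theorem \ref{coset}, a contradiction.

Fix $F$ satisfying (\ref{drop}). If $\Gamma-F$ is absorbing, then Lemma \ref{ext} gives the desired result with $t=0$.

Suppose that $\Gamma-F$ is not absorbing. By (a) and (\ref{drop}), the induction hypothesis applies to $\Gamma-F\in\CC_{k-1}$ and $S'=S:L(F)$. It yields a connected ordering of $\Gamma-F$, an integer $t'$ and a set $\UU$. Append $F$ to this ordering as the last block. Then $B(F)=L(F)$, and the other sets $B(J)$ are unchanged. Hence the new ordering is connected, and $S_{i+1}=S'_i$ for $0\leq i\leq m-1$. Now (\ref{small}) and (\ref{large}) hold with $t=t'+1$, and $\UU$ is disjoint from $\VV_t$.
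\end{proof}

\begin{proof}[Proof of Theorem \ref{coset}]
We use induction on $n$. Assume on the contrary that $\Gamma$ is not absorbing. Apply Lemma \ref{desc} with $k=n$ and $S=H\setminus\{1\}$, and consider the resulting ordering, integer $t$ and set $\UU$. Since $g$ normalizes $H$, a product of $j$ labels always lies in $Hg^j$.

We claim that for $0\leq i\leq t$,
\begin{equation}\label{inverse}
y\in Hg^{-i}\setminus S_i\ \Longrightarrow\ y^{-1}\in P(\VV_i).
\end{equation}
For $i=0$ the only such $y$ is $1$. Let $i\geq1$ and $y\in Hg^{-i}\setminus S_i$. By (\ref{Si}), there is $b\in B(J_{m-i+1})$ such that $by\notin S_{i-1}$ or $yb\notin S_{i-1}$. Both $by$ and $yb$ lie in $Hg^{-(i-1)}$. So by induction on $i$, either $y^{-1}b^{-1}$ or $b^{-1}y^{-1}$ belongs to $P(\VV_{i-1})$. Thus
$$
y^{-1}\in P(\VV_{i-1})b\cup bP(\VV_{i-1})\subseteq P(\VV_i),
$$
and (\ref{inverse}) is proved. Combining it with (\ref{small}), we get
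\begin{equation}\label{outer}
|P(\VV_i)|\geq n-|S_i|\geq i+1\qquad\text{for }0\leq i\leq t.
\end{equation}

Since $P(\UU)\subseteq Hg^{|\UU|}$, it follows from (\ref{large}) that $n-t-1\leq|\UU|\leq n-1$. Put $i=n-1-|\UU|$, so that $0\leq i\leq t$. By (\ref{large}) and (\ref{outer}),
$$
|P(\VV_i)|+|P(\UU)|\geq(i+1)+(|\UU|+1)=n+1.
$$
For any $z\in Hg^{n-1}$, the sets $P(\VV_i)^{-1}z$ and $P(\UU)$ both lie in the coset $Hg^{|\UU|}$, which has only $n$ elements. So they intersect, i.e., $z\in P(\VV_i)P(\UU)$. In view of (\ref{prod}),
$$
P(\UU\cup\VV_i)=Hg^{n-1},\qquad|\UU\cup\VV_i|=n-1.
$$
Now consider the quadruple $(\UU\cup\VV_i,\,Hg^{n-1},\,Hg,\,g)$. We have just verified (A1). For $c_1,\ldots,c_l\in Hg$ we have $Hg^{n-1}c_1\cdots c_l=Hg^{n-1+l}$, which gives (A2). And (A3) holds because all labels lie in $Hg$. Hence $\Gamma$ is absorbing, contrary to our assumption.
\end{proof}

We can now prove (\ref{goal}). Let $\Gamma\in\CC_k$. As noted in Section 2, we may suppose that $\Gamma$ is not absorbing. Assume on the contrary that $|\Pi(\Gamma)|<k$. Since Theorem \ref{coset} has been established, Lemma \ref{desc} applies with $S=\Pi(\Gamma)$. For the resulting ordering, put
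$$
Q_i=P(\{J_1,\ldots,J_{m-i}\})\qquad(0\leq i\leq t).
$$
By (\ref{tree}), $Q_0\subseteq S_0$. By (\ref{prod}),
$$
B(J_{m-i+1})Q_i\cup Q_iB(J_{m-i+1})\subseteq Q_{i-1}
$$
for $1\leq i\leq t$. It follows inductively from (\ref{Si}) that $Q_i\subseteq S_i$ for $0\leq i\leq t$. Furthermore, $\UU\subseteq\{J_1,\ldots,J_{m-t}\}$ and the ordering is connected, so $Q_t$ contains a translate of $P(\UU)$. Hence by (\ref{large}),
$$
|S_t|\geq|Q_t|\geq|P(\UU)|\geq k-t,
$$
which contradicts (\ref{small}).

So (\ref{goal}) holds for every $s$ for which Lemma \ref{ext} is true. Taking $s=1$, we obtain Theorem \ref{t2}, and with it Theorem \ref{t1} and Corollary \ref{c1}.\qed

\section{Proof of Theorem \ref{t3}}

The hypergraph in Theorem \ref{t3} belongs to $\CC_m$. So the first assertion of the theorem is (\ref{goal}) with $k=m$. The second follows from it, since under its assumptions either $w(e)^m=1$ lies in $\Pi(\Gamma)$ or $\Pi(\Gamma)=G$. By Section 3, all that remains is the case $s\geq2$ of Lemma \ref{ext}.

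Let $\Gamma$ be as in that lemma. Since $\Gamma$ is complete, all its orderings are connected. This time we allow the free block to vary, and call a partial absorber $(\UU,Y,C,g)$ \emph{tidy} if every block after the free block belongs to $\UU$. As before, a tidy partial absorber is obtained by appending $F$ to an ordering of $\Gamma-F$ which has an absorber.

Choose an ordering $(v_0;J_1,\ldots,J_m)$ and a tidy partial absorber with free block $J_r$, such that $r$ is as small as possible. By Lemma \ref{sat}, we may assume that this partial absorber $(\UU,Y,D,g)$ satisfies (i)--(iii). If $r=1$, then
$$
|P(\UU)|>|\UU|=m-1\geq k-1,
$$
as required. Assume on the contrary that $r\geq2$. There are two cases.

\medskip(1) Suppose that $J_{r-1}\in\UU$. Interchange $J_{r-1}$ and $J_r$. The set $B(J)$ does not shrink for any block $J$ other than the free one. So $(\UU,Y,D,g)$ is still a tidy partial absorber, and its free block is now in position $r-1$.

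\medskip(2) Suppose that $J_{r-1}\notin\UU$. By (i) and (ii),
$$
w(J_{r-1}\cup\{v_0\})\in D,\qquad w(J_r\cup\{v_0\})\notin D.
$$
Let $Z=J_{r-1}\cup J_r$. We may pass from $J_{r-1}$ to $J_r$ through $s$-subsets of $Z$, replacing one vertex at a time. Along the way we meet $s$-sets $K,K'\subseteq Z$ with
$$
|K\cup K'|=s+1,\qquad w(K\cup\{v_0\})\in D,\qquad w(K'\cup\{v_0\})\notin D.
$$
Put $J^*=K'$ if $w(K\cup K')\in D$, and $J^*=K$ otherwise. Then exactly one of the two edges $J^*\cup\{v_0\}$ and $K\cup K'$ has its label in $D$.

Replace the consecutive blocks $J_{r-1},J_r$ by $Z\setminus J^*,\,J^*$, in this order, and regard $Z\setminus J^*$ as the free block. The sets $B(J)$ of all other blocks are unchanged. Each of the two edges above consists of $J^*$ and one earlier vertex, so $B(J^*)$ meets both $D$ and $G\setminus D$. In particular, $(\UU,Y,D,g)$ is a partial absorber for the new ordering. By (iii) and (E), we may add $J^*$ to $\UU$. This gives a tidy partial absorber whose free block is in position $r-1$.

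\medskip
Both cases contradict the minimality of $r$. Hence Lemma \ref{ext} holds for $s\geq2$, and Theorem \ref{t3} follows.\qed

\end{document}
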